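# A short proof of the Keller–Osserman criterion for $S_k^{1/k}[\Delta u\,I-D^2u]\ge f(u)+g(u)|Du|^q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Jiang and Li recently determined when this inequality has positive admissible entire solutions, for $1\le k<n$. We prove their theorem in full, using only calculus. After one change of the dependent variable, nonexistence follows by touching with a flat cone, and existence follows by rounding the tip of a steep cone. The proof also covers $q>2$.

## 1. The theorem

Let $1\le k<n$, let $\sigma_j$ be the $j$th elementary symmetric function on $\mathbb R^n$, and let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. Write $\mu$ for the vector of eigenvalues of $\Delta u\,I-D^2u$. The function $u$ is *admissible* at a point if $\mu\in\overline\Gamma_k$ there, and we then put $\mathcal Lu=\sigma_k(\mu)^{1/k}$. We study

$$
\mathcal Lu\ge h(u,|Du|),\qquad h(t,p):=f(t)+g(t)p^q, \tag{1}
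$$

where $q\in\mathbb R$ and $p^0=1$. As in [7], an *entire subsolution* means the following.

- If $q\ge0$: a function $u\in C^2(\mathbb R^n)$ that is admissible and satisfies (1) everywhere.
- If $q<0$: a function $u\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})\cap W^{2,\delta}_{\rm loc}(\mathbb R^n)$, for some $\delta\ge1$, that is admissible off the origin and satisfies $|Du|>0$ and (1) almost everywhere.

Throughout, $f,g:\mathbb R\to\mathbb R$ are continuous and nondecreasing, $f\ge0$, and one of the following holds.

- **(A)** $g\ge0$, $f+g>0$ on $(0,\infty)$, and either $f>0$ on $(0,\infty)$ or $q<1$.
- **(B)** $f>0$ on $(0,\infty)$ and $q>0$.

Put $g^\pm=\max\{\pm g,0\}$, $g_\infty=\lim_{t\to\infty}g(t)$, and

$$
F(t)=\int_0^tf(s)\,ds,\qquad G(t)=\int_0^tg^+(s)\,ds.
$$

Under (B), define also, for $t>0$,

$$
P(t)=f(t)\Big(\frac{g^-(t)}{f(t)}\Big)^{2/q},\qquad J(t)=\int_0^tf(s)\,e^{-\int_s^tP(\tau)d\tau}\,ds .
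$$

**Theorem.** *Assume (A) or (B).*

**(I)** *Let $q\le0$, or let $0<q<2$ and $g_\infty>0$. A positive nonconstant entire subsolution exists if and only if*

$$
\int_1^\infty\frac{dt}{F(t)^{1/2}+G(t)^{1/(2-q)}}=\infty. \tag{2}
$$

**(II)** *Let $q>0$ and $g_\infty\le0$. A positive nonconstant entire subsolution exists if and only if*

$$
\int_1^\infty\frac{dt}{J(t)^{1/2}}=\infty. \tag{3}
$$

**(III)** *Let $q\ge2$ and $g_\infty>0$. No positive entire subsolution exists.*

*When a positive nonconstant entire subsolution exists, it can be chosen radial and convex. If $q<0$, it can also be chosen in $W^{2,\delta}_{\rm loc}(\mathbb R^n)$ for all $1\le\delta<n(1-1/q)$.*

In cases (II) and (III), condition (B) always holds, and under (B) no positive constant is a subsolution. If (A) holds in case (II), then $g\equiv0$, so $J=F$ and $G=0$, and for $q<2$ conditions (2) and (3) coincide. Hence the Theorem contains the main results of Ji, Jiang and Li [7], namely their Theorems 2.1 and 2.2, together with their Corollary 2.1.

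### Previous work

Keller [8] and Osserman [10] treated $\Delta u\ge f(u)$. Felmer, Quaas and Sirakov [5] studied right-hand sides $f(u)\pm g(|Du|)$. Conditions (2) and (3) are due, up to a constant in the exponential, to Capuzzo Dolcetta, Leoni and Vitolo [2]. They treated degenerate Pucci and partial trace operators with $f>0$ and $0<q\le2$, by analysing the radial Cauchy problem and applying a comparison principle.

The criterion for $\mathcal L$, including $q<0$ and vanishing $f$, is due to Ji, Jiang and Li. Their proof [7, §§3–6] is the only one I know. It has four stages:

1. Solve a singular, implicit radial equation locally, using sub- and supersolutions of a cooperative system in three regimes, Schauder's theorem and a compactness argument.
2. Prove convexity of the solution and its regularity at the origin.
3. Derive two-sided derivative estimates and decide when the solution is global.
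4. Pass to nonradial subsolutions by a comparison principle, based on the strong maximum principle and adapted from [6].

### What is new

The proof below replaces all four stages and quotes no result from the literature. It never solves the radial equation, and it uses neither a comparison principle nor the ellipticity of $\mathcal L$. The key is Lemma 2, which gives one function $\rho$ that serves for both directions of the theorem. The singular, degenerate and sign-changing cases then follow from the same two arguments.

Two small extensions of [7] come at no cost. One is the range $q>2$. The other is the Sobolev range $\delta<n(1-1/q)$ in all cases; [7] gives $\delta<1-1/q$ in general, and the larger range when $g$ is positive at the central value. The further results of [7] on exact radial blow-up solutions in balls are neither used nor reproved here.

Several ingredients are classical. Composing $u$ with a bounded function and examining almost-maximum points goes back to Cheng and Yau [3]. It is combined with Keller–Osserman integrals in [11, Theorem 1.31] and [1]; the version in [1] assumes that $h$ is convex in $p$ and imposes the integral condition on $h(t,0)$. Perturbing by a cone is Ekeland's device [4]. Its advantage here is that it prescribes the length of the gradient exactly. Barriers defined directly by Keller–Osserman integrals appear in [5, 9], and [5] also uses conical test functions. The heuristic that $\mathcal L$ behaves like $\Delta$ on convex functions is mentioned in [7].

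## 2. Two lemmas

The letters $c,C$ denote positive constants that may change from line to line. Let $\Lambda u$ be the largest eigenvalue of $D^2u$. The first lemma is all we need to know about the operator.

**Lemma 1.** *At a point near which $u$ is $C^2$:*

*(a) if $u$ is admissible, then $\mathcal Lu\le n^3\Lambda u$;*

*(b) if $D^2u\ge0$, then $u$ is admissible and $\mathcal Lu\ge\Lambda u$.*

*Proof.* (a) We have $0\le\sigma_1(\mu)=(n-1)\Delta u\le n^2\Lambda u$, which settles $k=1$. If $k\ge2$, then $|\mu|^2=\sigma_1^2-2\sigma_2\le\sigma_1^2$. Hence $\sigma_k\le\binom nk\sigma_1^k\le(n\sigma_1)^k$.

(b) Let $0\le\nu_1\le\dots\le\nu_n=\Lambda u$ be the eigenvalues of $D^2u$. The numbers $\mu_i=\sum_{j\ne i}\nu_j$ are nonnegative, so $\mu\in\overline\Gamma_k$. Also $\mu_i\ge\nu_n$ for $i<n$. Since $k<n$, we get $\sigma_k(\mu)\ge\mu_1\cdots\mu_k\ge\nu_n^k$. ∎

Define $\alpha\in[0,2)$ by

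$$
\alpha=\max\{q,0\}\ \text{ in case (I)},\qquad \alpha=0\ \text{ in case (II)},\qquad \alpha=\tfrac32\ \text{ in case (III)}.
$$

If $\alpha>1$, then $q\ge\alpha$, and both $f$ and $g$ are eventually bounded below by a positive constant. Thus, for all large $t$ and all $p>0$,

$$
h(t,p)\ge c(1+p^q)\ge c\max\{p,p^\alpha\}\qquad\text{if }\alpha>1. \tag{4}
$$

**Lemma 2.** *There are a positive nondecreasing function $\rho\in C^1(0,\infty)$ and constants $c,T,M>0$ with the following properties, where $\rho$ and $\rho'$ are evaluated at $t$.*

*(a) The condition $\int_1^\infty dt/\rho=\infty$ is equivalent to (2) in case (I), is equivalent to (3) in case (II), and fails in case (III).*

*(b) For $t\ge T$ and $0<\lambda\le\frac12$,*

$$
h(t,\lambda\rho)\ge c\lambda^\alpha\big(\rho\rho'+\rho^2/t\big).
$$

*(c) In cases (I) and (II), for $t>0$ and $\lambda\ge M$,*

$$
h(t,\lambda\rho)\le\lambda^2\rho\rho'.
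$$

*Proof.* **Case (I).** For $t>0$ we have $F(t)+G(t)>0$. Since $q<2$, the equation

$$
F\rho^{-2}+G\rho^{\,q-2}=1 \tag{5}
$$

has a unique positive root $\rho=\rho(t)$. The left side has negative derivative in $\rho$, so $\rho\in C^1$ by the implicit function theorem. Both terms in (5) are at most $1$, and one of them is at least $\frac12$. Therefore

$$
\max\{F^{1/2},G^{1/(2-q)}\}\le\rho\le\max\{(2F)^{1/2},(2G)^{1/(2-q)}\},
$$

which gives (a).

Put $H=f+g^+\rho^q$. Differentiating (5) and multiplying by $\rho^2$ gives

$$
H=\kappa\,\rho\rho',\qquad \kappa=2F\rho^{-2}+(2-q)G\rho^{\,q-2}.
$$

By (5), $\kappa$ lies between the positive numbers $2$ and $2-q$. In particular $\rho'\ge0$. By (5) and the monotonicity of $f$ and $g^+$, we also have $\rho^2=F+G\rho^q\le tH$.

Choose $T>0$ with $g(T)\ge0$. For $t\ge T$ and $\lambda\le1$ we have $h(t,\lambda\rho)\ge\lambda^\alpha H$, and (b) follows. For $t>0$ and $\lambda\ge1$ we have

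$$
h(t,\lambda\rho)\le\lambda^\alpha H\le(2+|q|)\lambda^\alpha\rho\rho'.
$$

Since $\alpha<2$, this gives (c).

**Case (II).** Here $g=-g^-$, and $f>0$ on $(0,\infty)$. Take $\rho=J^{1/2}$, so that (a) is immediate. Put $z=\rho\,(g^-/f)^{1/q}$. Since $P/f=(g^-/f)^{2/q}$ is nonincreasing,

$$
z(t)^2=\frac{P(t)}{f(t)}J(t)\le\int_0^tP(s)\,e^{-\int_s^tP(\tau)d\tau}\,ds\le1 .
$$

(This estimate is also used in [2].) The function $J$ is $C^1$ on $(0,\infty)$, with $J'=f-PJ$. Hence

$$
2\rho\rho'=f\,(1-z^2)\ge0,\qquad h(t,\lambda\rho)=f\,\big(1-(\lambda z)^q\big).
$$

For $\lambda\le\frac12$ we get $h(t,\lambda\rho)\ge(1-2^{-q})f$. This gives (b), because $2\rho\rho'\le f$ and $\rho^2\le F\le tf$.

For $\lambda\ge1$, the inequality $1-z^q\le\max\{1,q\}(1-z)$ on $[0,1]$ yields

$$
h(t,\lambda\rho)\le f\,(1-z^q)\le(1+q)f\,(1-z^2)=2(1+q)\rho\rho'.
$$

This gives (c) with $M^2=2(1+q)$.

**Case (III).** Take $\rho=t^2$. Then (a) is clear and $\rho\rho'+\rho^2/t=3t^3$. By (4), $h(t,\lambda\rho)\ge c\lambda^{3/2}t^3$ for large $t$, which is (b). ∎

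Now set

$$
\Phi(t)=\int_1^t\frac{ds}{\rho(s)},\qquad t>0.
$$

This function is $C^2$, with $\Phi'>0$. By Lemma 2(a), we must show that a positive nonconstant entire subsolution exists if and only if $\Phi(\infty)=\infty$.

## 3. Nonexistence when $\Phi(\infty)<\infty$

Suppose that $u$ is a positive nonconstant entire subsolution. Then $w=\Phi(u)$ is bounded above, is $C^1$ on $\mathbb R^n$, and is $C^2$ off the origin. There,

$$
Du=\rho(u)Dw,\qquad D^2u=(\rho\rho')(u)\,Dw\otimes Dw+\rho(u)D^2w. \tag{6}
$$

Fix $x_0$ with $Dw(x_0)\ne0$, and put $t_0=u(x_0)>0$. For $0<\varepsilon<|Dw(x_0)|$, the function

$$
w(x)-\varepsilon|x-x_0|
$$

tends to $-\infty$ at infinity, so it attains its maximum at some point $x_\varepsilon$. It increases as $x$ leaves $x_0$ in the direction $Dw(x_0)$, so $x_\varepsilon\ne x_0$. Consequently

$$
|Dw(x_\varepsilon)|=\varepsilon. \tag{7}
$$

Put

$$
r_\varepsilon=|x_\varepsilon-x_0|,\qquad t_\varepsilon=u(x_\varepsilon),\qquad p_\varepsilon=|Du(x_\varepsilon)|=\varepsilon\rho(t_\varepsilon)>0.
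$$

By maximality, $t_\varepsilon\ge t_0$. For all small $\varepsilon$, (7) has two consequences. First, $r_\varepsilon\ge c>0$, because $Dw$ is continuous and $Dw(x_0)\ne0$. Second, $x_\varepsilon\ne0$, because $x_\varepsilon=0$ forces $\varepsilon=|Dw(0)|$.

Thus $u$ is $C^2$ with nonzero gradient near $x_\varepsilon$. Both sides of (1) are continuous there, so (1) holds at $x_\varepsilon$ even when $q<0$. The second derivative test gives $D^2w(x_\varepsilon)\le(\varepsilon/r_\varepsilon)I$. By (6), (7) and Lemma 1(a),

$$
h_\varepsilon:=h(t_\varepsilon,p_\varepsilon)\le n^3\Big(\varepsilon^2(\rho\rho')(t_\varepsilon)+\frac{p_\varepsilon}{r_\varepsilon}\Big). \tag{8}
$$

Let $\varepsilon\to0$ along a sequence on which $t_\varepsilon$ either is bounded or tends to $\infty$.

**Suppose $t_\varepsilon$ is bounded.** Then $p_\varepsilon\to0$. By (8) and the monotonicity of $h$ in $t$,

$$
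\frac{h(t_0,p_\varepsilon)}{p_\varepsilon}\le n^3\Big(\varepsilon\rho'(t_\varepsilon)+\frac1{r_\varepsilon}\Big)\le C.
$$

But $h(t_0,p)/p\to\infty$ as $p\downarrow0$. Indeed, under (B) we have $h(t_0,p)\to f(t_0)>0$. Under (A), both terms of $h$ are nonnegative, and either $f(t_0)>0$, or $g(t_0)>0$ and $q<1$. This is a contradiction.

**Suppose $t_\varepsilon\to\infty$.** Then $r_\varepsilon\to\infty$, since $u$ is locally bounded. For small $\varepsilon$, Lemma 2(b) with $\lambda=\varepsilon$ gives

$$
h_\varepsilon>0,\qquad \varepsilon^2(\rho\rho')(t_\varepsilon)\le C\varepsilon^{2-\alpha}h_\varepsilon .
$$

We also have $p_\varepsilon\le Ch_\varepsilon$. If $\alpha>1$, this is (4). If $\alpha\le1$, note that $(t-1)/\rho(t)\le\Phi(\infty)$ because $\rho$ is nondecreasing. So $\rho(t)/t\ge c$ for $t\ge2$, and Lemma 2(b) gives $h_\varepsilon\ge c\varepsilon\rho(t_\varepsilon)=cp_\varepsilon$.

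Dividing (8) by $h_\varepsilon$ now yields

$$
1\le C\big(\varepsilon^{2-\alpha}+1/r_\varepsilon\big)\to0,
$$

again a contradiction. ∎

## 4. Existence when $\Phi(\infty)=\infty$

We are in case (I) or (II), so Lemma 2(c) applies. The inverse $\Phi^{-1}:[0,\infty)\to[1,\infty)$ is $C^2$. Put $\gamma=1$ if $q\ge0$, and $\gamma=1/(1-q)$ if $q<0$. In both cases

$$
0<\gamma\le1,\qquad \gamma q\ge\gamma-1. \tag{9}
$$

For $\eta\in(0,1]$, to be chosen, define

$$
\theta(r)=\frac r{r+\eta},\qquad b(r)=2M\int_0^r\theta(s)^\gamma\,ds,\qquad v=\Phi^{-1}\circ b,\qquad u(x)=v(|x|).
$$

The graph of $b(|x|)$ has a rounded tip and asymptotic slope $2M$. We have $u\ge1$, and for $r>0$,

$$
b'=2M\theta^\gamma,\qquad b''=\frac{2M\gamma\eta}{(r+\eta)^2}\,\theta^{\gamma-1},
$$

$$
v'=b'\rho(v)>0,\qquad v''=(b')^2(\rho\rho')(v)+b''\rho(v)>0. \tag{10}
$$

Off the origin, the eigenvalues of $D^2u$ are $v''$ and $v'/r$, and both are positive. By Lemma 1(b), $u$ is admissible there and $\mathcal Lu\ge v''$. It therefore suffices to prove $v''\ge h(v,v')$. Both terms of $v''$ in (10) are nonnegative, and we use one in each region.

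**The region $r\ge\eta$.** Here $\theta\ge\frac12$, so $b'\ge M$. Lemma 2(c) with $\lambda=b'$ gives

$$
h(v,v')\le(b')^2(\rho\rho')(v)\le v''.
$$

**The region $0<r\le\eta$.** Here $0\le b\le2M$, so $v$ lies in the fixed interval $[1,\Phi^{-1}(2M)]$. By (9) and $0<\theta<1$,

$$
h(v,v')\le C(1+\theta^{\gamma q})\le2C\,\theta^{\gamma-1},
$$

with $C$ independent of $\eta$. On the other hand,

$$
v''\ge\rho(1)\,b''\ge\frac{\rho(1)M\gamma}{2\eta}\,\theta^{\gamma-1}.
$$

So $v''\ge h(v,v')$ if $\eta$ is small enough. Fix such an $\eta$. Then (1) holds on $\mathbb R^n\setminus\{0\}$.

**The origin.** Since $v'=O(r^\gamma)$ as $r\to0$, we have $u\in C^1(\mathbb R^n)$. Also $u$ is convex, because $v$ is convex and increasing.

If $q\ge0$, then $\gamma=1$ and $v\in C^2[0,\infty)$. Both $v''$ and $v'/r$ tend to $v''(0)$, so $u\in C^2(\mathbb R^n)$. Admissibility and (1) extend to the origin by continuity.

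If $q<0$, then (10) gives $|D^2u(x)|=O(|x|^{\gamma-1})$ near the origin. Hence $D^2u\in L^\delta_{\rm loc}$ for

$$
1\le\delta<\frac n{1-\gamma}=n\Big(1-\frac1q\Big).
$$

This pointwise Hessian is the distributional one. Indeed, $Du$ is locally bounded, so integrating by parts outside the ball $B_s(0)$ produces a boundary term $O(s^{n-1})\to0$. Thus $u\in W^{2,\delta}_{\rm loc}(\mathbb R^n)$ in the stated range. This completes the proof of the Theorem. ∎

## 5. Two remarks

**Subsolutions of arbitrary sign.** If $f>0$ on all of $\mathbb R$, the word "positive" can be dropped from the Theorem, as noted in [7]. Extend $\rho|_{[1,\infty)}$ to a positive nondecreasing $C^1$ function on $\mathbb R$. Section 3 then applies unchanged, with $t_0\in\mathbb R$.

**Other operators.** Apart from continuity in $D^2u$, the proof uses only two properties of the operator. It is at most $C\max\{\Lambda u,0\}$ on the functions considered, and it is at least $\Lambda u$ where $D^2u\ge0$. Both hold, with no admissibility condition, for the sum of the $j$ largest eigenvalues of $D^2u$ ($1\le j\le n$) and for the sum of its positive eigenvalues. These are the model operators of [2], and they include the Laplacian. The Theorem therefore holds for them too, in the same regularity classes.

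## References

[1] G. Albanese, L. J. Alías, M. Rigoli, *A general form of the weak maximum principle and some applications*, Rev. Mat. Iberoam. 29 (2013), 1437–1476.

[2] I. Capuzzo Dolcetta, F. Leoni, A. Vitolo, *On the inequality $F(x,D^2u)\ge f(u)+g(u)|Du|^q$*, Math. Ann. 365 (2016), 423–448; arXiv:1501.06836.

[3] S. Y. Cheng, S. T. Yau, *Differential equations on Riemannian manifolds and their geometric applications*, Comm. Pure Appl. Math. 28 (1975), 333–354.

[4] I. Ekeland, *On the variational principle*, J. Math. Anal. Appl. 47 (1974), 324–353.

[5] P. Felmer, A. Quaas, B. Sirakov, *Solvability of nonlinear elliptic equations with gradient terms*, J. Differential Equations 254 (2013), 4327–4346; arXiv:1208.6562.

[6] J. Ji, F. Jiang, M. Li, *Sharp conditions for fully nonlinear equations with $(n-1)$-Hessian matrix: Part I. Monge–Ampère case*, arXiv:2610.15693 (2026).

[7] J. Ji, F. Jiang, M. Li, *Sharp conditions for fully nonlinear equations with $(n-1)$-Hessian matrix: Part II. $k$-Hessian case*, arXiv:2610.15697 (2026).

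[8] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[9] M. Magliaro, L. Mari, P. Mastrolia, M. Rigoli, *Keller–Osserman type conditions for differential inequalities with gradient terms on the Heisenberg group*, J. Differential Equations 250 (2011), 2643–2670.

[10] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.

[11] S. Pigola, M. Rigoli, A. G. Setti, *Maximum principles on Riemannian manifolds and applications*, Mem. Amer. Math. Soc. 174 (2005), no. 822.
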